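\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\f{\varphi}
\def\e{\varepsilon}
\def\dd{\mathrm d}
\def\p{\partial}
\def\bp{\bar\partial}
\def\bd{\bar\delta}
\def\X{\mathcal X}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\sa{\mathsf a}
\def\sB{\mathsf b}

\title{Conformally related K\"ahler metrics on compact four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ambik\"ahler structure on a four-manifold is a pair of conformally related
K\"ahler metrics whose complex structures induce opposite orientations. We
classify the compact ones in which the two metrics are not homothetic. Besides
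the known examples, which are of Calabi type or ambitoric, there are three
further families. The first is locally of cohomogeneity one and occurs on sphere
bundles over surfaces of every genus. The second lives on the Grassmannian of
oriented planes in $\R^4$ and generically has no Killing vector field. The third
is circle invariant and is given by two explicit polynomials. This settles the
case of complex dimension $2$, left open by Madani, Moroianu and Pilca in their
classifications of conformal classes with two K\"ahler metrics and of compact
lcK manifolds with special holonomy.
\end{abstract}
\maketitle

\section{Introduction}

In complex dimension $n\ge2$, a K\"ahler metric is determined up to scale by its
conformal class and its complex structure. A conformal class can nevertheless
contain two non-homothetic K\"ahler metrics, belonging to different complex
structures. The compact manifolds on which this happens were studied by
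F.~Madani, A.~Moroianu and M.~Pilca \cite{MMP}. For $n\ge3$ they found that the
only examples are the $S^2$-bundles over Hodge manifolds given by the Calabi
Ansatz. For $n=2$ they proved that the two complex structures commute and induce
opposite orientations, so that the structure is \emph{ambik\"ahler} in the sense
of V.~Apostolov, D.~Calderbank and P.~Gauduchon \cite{ACG1}. They did not
describe these structures, and the same gap appears in their list of compact
locally conformally K\"ahler (lcK) manifolds with special holonomy. We are thus
left with the following problem.

\smallskip
{\bf P.} Classify the compact ambik\"ahler four-manifolds whose two K\"ahler
metrics are not homothetic.
\smallskip

Earlier results involve an additional hypothesis. Structures which are toric for
a common torus action, called \emph{ambitoric}, are described explicitly in
\cite{ACG1}, and their compactifications are studied in \cite{ACG2,Di}. Other
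cases which have been treated are those of a compatible metric with diagonal
Ricci tensor \cite{ACG1}, of a Killing $2$-form \cite{GM}, of $\mathrm U(2)$
symmetry \cite{NW}, and of an integrable eigendistribution of the product of the
complex structures \cite{Je}. To our knowledge, all the compact examples found so
far are of Calabi type or ambitoric.

There are others, and the simplest one is easy to describe. Let $q,q'$ be two
inner products on $\R^4$, and let $\mathrm{Gr}\cong S^2\times S^2$ be the
Grassmannian of oriented planes. On the tangent space
$\mathrm{Hom}(\Pi,\R^4/\Pi)$ at a plane $\Pi$, consider the metric induced by $q$
on $\Pi$ and by $q'$ on $\R^4/\Pi$. We shall see that this metric is conformally
K\"ahler for the complex structure coming from $\Pi$, and also for the one coming
from $\R^4/\Pi$. We denote the resulting structure by $\mathrm{Gr}(q,q')$. If the
eigenvalues of $q$ relative to $q'$ are distinct, neither K\"ahler metric has a
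non-zero Killing vector field.

Our main result solves Problem P.

\begin{Theorem}\label{main}
Let $M$ be a compact connected four-manifold with K\"ahler structures $(g_+,J_+)$
and $(g_-=e^{-2\f}g_+,J_-)$, where $\f$ is not constant. Up to rescaling $g_\pm$
by constants and changing the signs of $J_\pm$, one of the following holds:
\begin{enumerate}[label=\arabic*.]
\item $M$ is given by the Calabi Ansatz of \cite[Proposition 6.1]{MMP}.
\item $M$ is a Hirzebruch surface and the structure is ambitoric.
\item $M$ is a quotient of one of the manifolds $M(p,q,\f_0)$ of
Proposition~\ref{cohom}, on which $\mathrm{SO}(3)$, $\mathrm{SE}(2)$ or
$\mathrm{PSL}_2(\R)$ acts with cohomogeneity one.
\item $M=\mathrm{Gr}(q,q')$ for two non-proportional inner products $q,q'$.
\item $M$ is one of the circle invariant Hirzebruch surfaces
$M_{y_0,\f_1,\tau}$ of Proposition~\ref{exist}.
\end{enumerate}
Conversely, every choice of the parameters allowed in 3, 4 and 5 yields smooth
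compact examples. Those in 3 occur on $S^2$-bundles over surfaces of every genus.
\end{Theorem}

Up to scale, the models in 3, 4 and 5 depend on two, three and three real
parameters. The families overlap, but none of these three is contained in the
union of the other four (Remark~\ref{new}). Together with \cite[Theorem
1.2]{MMP}, Theorem~\ref{main} describes all compact conformal manifolds of
dimension at least $4$ with two non-homothetic K\"ahler metrics. It also makes
case 2b) of \cite[Theorem 1.3]{MMP} explicit:

\begin{Corollary}\label{hol}
A compact proper lcK surface with restricted Riemannian holonomy $\mathrm U(2)$
has a covering of degree at most two which is isomorphic to $(M,g_+,J_-)$ for one
of the structures in Theorem~\ref{main}.
\end{Corollary}

By an observation of M.~Pontecorvo \cite{Po}, see also \cite{GM}, the theorem
also determines the compact K\"ahler surfaces with a non-parallel, nowhere
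vanishing anti-self-dual conformal Killing form. This is a part of the
four-dimensional problem pointed out by P.-A.~Nagy and U.~Semmelmann \cite{NS}.
Forms with zeros are not treated here.

The proof starts from the fact that the second derivatives of $\f$ define a
pencil of anticanonical curves for each complex structure (Section~\ref{pencil}).
If both pencils are degenerate, we are in one of the first three cases
(Section~\ref{degenerate}). Otherwise the equations are of finite type off a
negligible set, and we show in Section~\ref{generic} that either there is a
Killing field or two curvature identities hold. These alternatives lead to case 5
in Section~\ref{killing} and to case 4 in Section~\ref{grass}. The local
computations use a weighted calculus modelled on \cite{GHP}, and \'E.~Cartan's
theory of coframes, in the way R.~Bryant applies it in \cite{Br}.

\section{Preliminaries on ambik\"ahler surfaces}\label{prelim}

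By \cite[Theorem 5.1 and its proof]{MMP}, the structures $J_\pm$ in
Theorem~\ref{main} commute and induce opposite orientations. This section is
local. Put $g=e^{-\f}g_+=e^{\f}g_-$ and $J=J_+$. The tangent bundle splits as
$H\oplus V$, where $J_-=J$ on $H$ and $J_-=-J$ on $V$. We identify vectors and
$1$-forms using $g$, and write $f=f^H+f^V$ for the gradient of $\f$. If
$\alpha,\beta$ are the area forms of $H,V$, the K\"ahler forms are
$\omega_\pm=e^{\pm\f}(\alpha\pm\beta)$. Their closedness reads
\begin{equation}\label{dab}
\dd\alpha=-\dd\f\wedge\beta,\qquad \dd\beta=-\dd\f\wedge\alpha .
\end{equation}

Choose unitary coframes $\eta=e^1+ie^2$ of $H$ and $\zeta=e^3+ie^4$ of $V$, and
write $\dd\f=\re(F\eta+G\zeta)$. The integrability of $J_\pm$ says that $\dd\eta$
has no component along $\bar\eta\wedge\bar\zeta$ or $\bar\eta\wedge\zeta$, and
similarly for $\zeta$. Together with \eqref{dab}, this is equivalent to
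\begin{equation}\label{str}
\dd\eta=-i\gamma\wedge\eta+i\bar F\beta,\qquad
\dd\zeta=-i\gamma'\wedge\zeta+i\bar G\alpha
\end{equation}
for unique real $1$-forms $\gamma,\gamma'$. They define a connection $D$ which
preserves $g$ and $J_\pm$, with torsion $\alpha\otimes Jf^V+\beta\otimes Jf^H$.
We say that $u$ has \emph{weight} $(j,k)$ if $u\eta^j\zeta^k$ is independent of
the coframe. We then define the derivatives $\p,\bp,\delta,\bd$ by
\[
Du=\dd u-i(j\gamma+k\gamma')u
=\tfrac12(\p u\,\eta+\bp u\,\bar\eta+\delta u\,\zeta+\bd u\,\bar\zeta).
\]
Thus $F=\p\f$ and $G=\delta\f$. Differentiating \eqref{str} shows that
$\p F=\delta G=0$, that $\lambda:=\bp F$ and $\mu:=\bd G$ are real, and that
\begin{equation}\label{curv}
\dd\gamma=\tfrac12(K\alpha+\lambda\beta)-Jf^H\wedge f^V,\qquad
\dd\gamma'=\tfrac12(\mu\alpha+L\beta)-Jf^V\wedge f^H
\end{equation}
for some real functions $K,L$. Let $\X=\bar F\p-F\bp$ and
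$\X'=\bar G\delta-G\bd$. These are constant multiples of the vector fields $Jf^H$
and $Jf^V$, which are divergence free by \eqref{dab}. On quantities of weight
$(j,k)$, equations \eqref{str} and \eqref{curv} give
\begin{equation}\label{comm}
\begin{aligned}
{}[\p,\bp]&=\X'+jK+k\mu,& [\p,\delta]&=(j-k)FG,\\
[\delta,\bd]&=\X+j\lambda+kL,& [\p,\bd]&=(j+k)F\bar G.
\end{aligned}
\end{equation}
In particular we may put $S=\delta F=\p G$ and $T=\bd F=\p\bar G$. Then
\[
D\dd\f=\tfrac12\lambda\,g|_H+\tfrac12\mu\,g|_V
+\re(S\,\eta\cdot\zeta+T\,\eta\cdot\bar\zeta).
\]

These equations have two symmetries. The \emph{mirror} exchanges $H$ and $V$. It
exchanges $(\p,F,\lambda,K,T)$ with $(\delta,G,\mu,L,\bar T)$ and fixes $\f$ and
$S$. The \emph{swap} exchanges $J_+$ and $J_-$. It fixes $K,L$ and replaces
$(\f,\delta,F,G,\lambda,\mu,S,T)$ by $(-\f,\bd,-F,-\bar G,-\lambda,-\mu,-T,-S)$.
We set
\[
\begin{aligned}
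P&=|F|^2,& c&=\bar FS-F\bar T,& w&=\p Q-\mu F,& s&=\bar F\bar GS,\\
Q&=|G|^2,& c'&=\bar GS-GT,& w'&=\delta P-\lambda G,& t&=\bar FGT .
\end{aligned}
\]
We also write $w$ for the $1$-form $\dd Q-\mu\,\dd\f$, which vanishes on $V$, and
$w'$ for the $1$-form $\dd P-\lambda\,\dd\f$, which vanishes on $H$. Note that
\begin{equation}\label{st}
\bar Fc'=s-t,\quad \bar Gc=s-\bar t,\quad
\bar Fw=s+t-\mu P,\quad \bar Gw'=s+\bar t-\lambda Q .
\end{equation}
Finally, let $\varpi=\X Q=2i\im(s+t)$ and $\varpi'=\X'P=2i\im(s-t)$.

\begin{Lemma}\label{id}
The following identities hold, as do their images under the two symmetries.
\begin{enumerate}[label=(\alph*)]
\item $\p S=F^2G$, \ $\delta S=FG^2$, \ $\p T=F^2\bar G$, \ $\bd T=F\bar G^2$.
\item $\bp S=\p\bar T=\delta\lambda-PG$, \ $\bd S=\delta T=\p\mu-QF$.
\item $\p\lambda=c'+KF$, \ $\delta\mu=c+LG$.
\item $\p\delta\lambda=(4\lambda+2Q)FG+Fw'-G\p\mu+(K+\mu)S$.
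\item $\delta\delta\lambda=G(4\lambda G+3w')$, and $\delta(K-P)=3\lambda G$ where
$F\ne0$.
\item $\delta c=0$ and $\bar F\p c+F\bp c=\lambda c$.
\item If $u,u'$ are real functions with $\delta u=u'G$, then $\X u=\X'u'$.
Moreover $z=\p u-u'F$ satisfies $\delta z=G\p u'-F\delta u'$ and
$\bd z=\bar G\p u'-F\bd u'$.
\item $\X'\mu=\varpi$, \ $\X\lambda=\varpi'$, \ $\X'\varpi=-2\re(\bar c'w)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Identities (a)--(c) are \eqref{comm} applied to $F$ and $G$, and (f) follows from
(a) and (b). Next,
\[
\p\bp S=\bp(F^2G)+\X'S+(K+\mu)S=(2\lambda+2Q)FG+F^2\bar T-G\p\mu+(K+\mu)S .
\]
Adding $\p(PG)$ gives (d). Comparing (d) with
$\delta\p\lambda=\mu S+2QFG-G\p\mu+F\delta K+KS$ gives the second part of (e).
For the first part,
\[
\delta\delta\lambda=\delta(\p\bar T+PG)=\p(\bar FG^2)+2FG\bar T+G\delta P
=G(\lambda G+3\delta P).
\]
Part (g) is \eqref{comm} applied to $u$. For $u=Q$, $u'=\mu$ it gives
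$\X'\mu=\varpi$ and $\X'w=-\varpi F$. Since $\varpi=\bar Fw-F\bar w$ and
$\X'F=c'$, (h) follows.
\end{proof}

Where $FG\neq0$ there is a unique coframe with $F,G>0$, which we call
\emph{adapted}. It satisfies
\begin{equation}\label{adapted}
\dd e^1=\gamma\wedge e^2,\qquad \gamma|_H=\frac{\lambda}{2F}\,e^2,\qquad
c=-2iF^2\gamma(e_3-ie_4),
\end{equation}
and its structure functions are functions of $F,G,\lambda,\mu,S,T$.

By an \emph{infinitesimal automorphism} we mean a vector field $\xi$ preserving
$g$, $J_\pm$ and $\f$. By \eqref{str} there are then functions $a,b$ such that
\begin{equation}\label{kil}
\begin{aligned}
D_X\xi^H&=aJX^H-\beta(\xi,X)Jf^H,& \dd a&=-\iota_\xi\dd\gamma,\\
D_X\xi^V&=bJX^V-\alpha(\xi,X)Jf^V,& \dd b&=-\iota_\xi\dd\gamma'.
\end{aligned}
\end{equation}
So $(\xi,a,b)$ is parallel for a linear connection on
$\mathcal K:=TM\oplus\R^2$.

We recall Cartan's theorem, see \cite[Appendix A]{Br}. Consider a coframe and a
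finite collection $v$ of functions. They satisfy a \emph{closed system} if the
structure functions of the coframe and the derivatives of $v$ along the dual
frame are given functions of $v$. The germ of a solution at a point is then
determined by the value of $v$, and the local symmetries act simply transitively
on the fibres of $v$. Every value of $v$ is attained if the system formally
satisfies $\dd^2=0$. Solutions of analytic systems are analytic. We apply this to
the adapted coframe, or to $(\eta,\zeta,\gamma,\gamma')$ on the $T^2$-bundle of
unitary coframes. We also use that on analytic manifolds local Killing fields
continue along all paths \cite{No}, and so do local isometries into a complete
analytic manifold \cite[Chapter VI]{KN}.

\begin{Lemma}\label{limit}
For an analytic closed system, any limit in its domain of values attained by a
family of solutions is attained by a solution. The latter satisfies all analytic
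relations on $v$ which are valid for the family.
\end{Lemma}

\begin{proof}
The system defines analytic vector fields on the space of values. The conditions
$\dd^2=0$ and the given relations vanish at the attained values, together with
all their derivatives along these fields. The same is true at the limit point, so
they vanish on its orbit. This orbit is an immersed analytic submanifold
\cite{Su}, to which Cartan's theorem applies.
\end{proof}

\section{Two anticanonical pencils}\label{pencil}

From now on $M$ is as in Theorem~\ref{main}, except in the construction of
examples.

\begin{Lemma}\label{calabi}
If $FG\equiv0$, then $M$ is given by the Calabi Ansatz.
\end{Lemma}

\begin{proof}
Both $S$ and $T$ vanish on the interiors of $\{F=0\}$ and $\{G=0\}$, hence
everywhere. By Lemma~\ref{id}, $DF=\frac12\lambda\bar\eta$ and
$\dd\lambda=\re(KF\eta)$. So $F$ vanishes identically if it vanishes on an open
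set, and otherwise $G\equiv0$. By the mirror symmetry we may assume $F\equiv0$.
The formula for the torsion shows that the Riemannian Hessian of $\f$ then equals
$D\dd\f=\frac12\mu\,g|_V$. Moreover $V$ is spanned by $f$ and $Jf$ where $f\ne0$.
These are the hypotheses of \cite[Proposition 6.2]{MMP} for the globally
conformally K\"ahler structure $(g,J_+)$, and its conclusion is our claim.
\end{proof}

We assume henceforth that $FG\not\equiv0$, and define
\[
\begin{aligned}
u_+&=e^{\f}(S-FG),& v_+&=e^{-\f}(S+FG),\\
u_-&=e^{\f}(T-F\bar G),& v_-&=e^{-\f}(T+F\bar G).
\end{aligned}
\]

\begin{Lemma}\label{holo}
The conjugates of $u_\pm$ and $v_\pm$ are holomorphic sections of the
anticanonical bundle of $(M,J_\pm)$. The functions $F$ and $G$ vanish to finite
order at every point.
\end{Lemma}

\begin{proof}
By Lemma~\ref{id}(a), $\p$ and $\delta$ annihilate $u_+$ and $v_+$. By
\eqref{str}, $\dd(u\,\eta\wedge\zeta)=Du\wedge\eta\wedge\zeta$ for $u$ of weight
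$(1,1)$. This proves the claim for $J_+$, and the swap gives it for $J_-$. If $F$
or $G$ vanished to infinite order at a point, so would $S$, $u_+$ and $v_+$. Then
$u_+\equiv v_+\equiv0$, and $FG\equiv0$.
\end{proof}

The ratios $r_\pm=u_\pm/v_\pm$ are thus conjugates of meromorphic functions,
possibly constant or identically $\infty$. On the dense set where $FG\neq0$,
\begin{equation}\label{sigma}
\sigma_+:=\frac{s}{PQ}=\frac{e^{2\f}+r_+}{e^{2\f}-r_+},\qquad
\sigma_-:=\frac{t}{PQ}=\frac{e^{2\f}+r_-}{e^{2\f}-r_-}.
\end{equation}
If $s$ is real on some open set, then $r_+$ is constant. Conversely, if $r_+$ is
constant, then $\im s$ does not change sign. Since $4i\im s=\X'\mu+\X\lambda$ has
integral zero, $r_+\in\R\cup\{\infty\}$. The same applies to $r_-$. When $r_+$ or
$r_-$ is constant we therefore have, respectively,
\begin{equation}\label{h}
h_+S=h_+'FG,\qquad h_-T=h_-'F\bar G,
\end{equation}
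where $h_\pm(\f)$ is a non-zero real linear combination of $e^\f$ and $e^{-\f}$.
In this case $\sigma_\pm=h_\pm'/h_\pm$ satisfies $\sigma_\pm'=1-\sigma_\pm^2$.

\section{The case of degenerate pencils}\label{degenerate}

In this section both $r_+$ and $r_-$ are constant, so $\varpi=\varpi'=0$.

\subsection{The ambitoric case}

\begin{Proposition}\label{toric}
If $r_+=r_-$, then $M$ is an ambitoric Hirzebruch surface.
\end{Proposition}

\begin{proof}
Write $h=h_\pm$ and $\sigma=\sigma_\pm$, and work first where $FG\ne0$. There
$c=c'=0$, and Lemma~\ref{id}(b) gives $\delta\lambda=(\sigma\lambda+2P)G$ and
$\p\mu=(\sigma\mu+2Q)F$. So $\f,P,Q,\lambda,\mu$ are annihilated by $\X$ and
$\X'$. By \eqref{adapted}, the adapted forms $e^1,e^3$ are closed and
$[e_2,e_4]=0$. The structure functions depend only on local primitives of $e^1$
and $e^3$. Cartan's theorem gives commuting infinitesimal automorphisms
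$\xi_1,\xi_2$ which span the same plane as $Jf^H,Jf^V$.

The $(2,0)$-parts of $\xi_1\wedge\xi_2$ and of $h^{-1}Jf^H\wedge Jf^V$ are both
holomorphic, the latter by Lemma~\ref{holo} and \eqref{h}. Their ratio is real,
hence locally constant. By \eqref{kil}, an automorphism $k\,Jf^H+l\,Jf^V$ has
$a=k\lambda/2$ and $b=l\mu/2$. Therefore
\[
\Xi=h^{-1}\,(Jf^H,\tfrac12\lambda,0)\wedge(Jf^V,0,\tfrac12\mu)
\]
is a parallel section of $\Lambda^2\mathcal K$ over $\{FG\neq0\}$.

This section extends smoothly to $M$. Indeed, near the zeros of $h$ we have
$FG/h=S/h'$ and $F\bar G/h=T/h'$, and its other components are given by
\[
\frac{\lambda G}h=\bp\frac{FG}h,\qquad \frac{\mu F}h=\bd\frac{FG}h,\qquad
\frac{\lambda\mu}h=\bp\bd\frac{FG}h-2\bar F\bar G\,\frac{FG}h .
\]
So $\Xi$ defines a flat parallel subbundle of rank two of $\mathcal K$. This
gives an abelian two-dimensional algebra of automorphisms of the universal cover,
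normalized by $\pi_1(M)$. Since $h$ has at most one zero, there is an extremum of
$\f$ at which $h\ne0$. The formula for $\Xi$ shows that the whole algebra
vanishes there. It therefore generates an effective $T^2$-action with a fixed
point.

The anticanonical section $\bar F\bar G/h$ has a zero, so the K\"ahler surface
$(M,J_+)$ is rational or ruled \cite{BHPV}. If it were irrational, it would be
fibred over a curve of positive genus with the same fundamental group. The torus
would act on the universal cover of this curve, non-trivially because
$\xi_1\wedge\xi_2$ has non-zero $(2,0)$-part, and hence with exactly one fixed
point. This point would be fixed by $\pi_1(M)$, which is absurd. So $(M,J_+)$ is
rational, and so is $(M,J_-)$. In particular $b^+=b^-=1$, and both are Hirzebruch
surfaces. The torus action is Hamiltonian for $\omega_+$ and $\omega_-$, with
isotropic orbits, which is the definition of an ambitoric structure.
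\end{proof}

\subsection{The case of cohomogeneity one}

For a real number $\f_0\neq0$ put
\begin{equation}\label{W}
h_\pm=\sinh(\f_0\pm\f),\qquad W=h_+h_-=\tfrac12(\cosh2\f_0-\cosh2\f).
\end{equation}

\begin{Proposition}\label{cohom}
For all $p,q>0$ and $\f_0\ne0$ there is a unique complete simply connected
ambik\"ahler surface $M(p,q,\f_0)$ with non-constant $\f$ which satisfies
\eqref{h}, $P=p^2W$ and $Q=q^2W$. Its automorphism group $\mathsf G$ is
$\mathrm{SO}(3)$, $\mathrm{SE}(2)$ or $\mathrm{PSL}_2(\R)$ according as
\begin{equation}\label{sign}
2p^2q^2\cosh2\f_0+(p^4+q^4)\sinh2\f_0
\end{equation}
is positive, zero or negative. It is an equivariant $S^2$-bundle over
$\mathsf G/\mathrm{SO}(2)$.

The compact structures for which $r_+\neq r_-$ are constant are exactly its
quotients by the subgroups of $\mathsf G$ which act freely, properly and
cocompactly on $\mathsf G/\mathrm{SO}(2)$.
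\end{Proposition}

\begin{proof}
The stated relations give $\lambda=p^2W'$ and $\mu=q^2W'$. By Lemma~\ref{id}(c),
they also give $K=p^2W''-q^2\sinh2\f_0$ and $L=q^2W''-p^2\sinh2\f_0$. So
$(\f,F,G,S,T)$ satisfies an analytic closed system, which implies uniqueness.

For $|\f|<|\f_0|$, the adapted coframe has to satisfy \eqref{str} with
\[
F=p\sqrt W,\quad G=q\sqrt W,\quad \gamma=F_\f\,e^2+nG\,e^4,\quad
\gamma'=G_\f\,e^4+nF\,e^2,
\]
where $n=-\sinh(2\f_0)/2W$. The conditions $\dd^2=0$ reduce to $(nW)'=0$ and
$(\sqrt W)''=(1-n^2)\sqrt W$, and both hold. So a solution exists. A
three-dimensional Lie algebra $\mathfrak g$ of automorphisms is simply transitive
on the levels of $\f$.

As $\f\to-\f_0$ we have $F,G,T\to0$ and $|S|\to pq|W'|\neq0$. Lemma~\ref{limit}
provides a smooth germ at such a limit. In it, the $\mathfrak g$-orbit of the
base point is the surface $\Sigma=\{F=0\}$. The isotropy is a circle with weights
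$(1,-1)$ on $H\oplus V$, so it acts in the standard way on $T\Sigma$ and on the
normal plane. Hence $\Sigma$ has constant curvature and $\mathfrak g$ is its
isometry algebra. On $\Sigma$ we have $\lambda\bar\eta+S\zeta=0$, so
$\beta=-(p/q)^2\alpha$. By \eqref{str}, the Gauss curvature has the sign of
$-\dd\gamma/\alpha=\frac12(\lambda p^2/q^2-K)$, which is the sign of
\eqref{sign}.

Let $\mathsf G$ be the corresponding group in the statement. The germ extends to
an invariant structure on a disc bundle $\mathsf G\times_{\mathrm{SO}(2)}D^2$,
whose principal orbits are copies of $\mathsf G$. The same holds at $\f=\f_0$,
with the same Lie algebra and hence the same group. Gluing the two disc bundles
to $(-|\f_0|,|\f_0|)\times\mathsf G$ gives $M(p,q,\f_0)$. It is complete because
$\mathsf G$ acts cocompactly. There are no further automorphisms, since
automorphisms preserve the adapted coframe.

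Conversely, let $M$ be compact with constants $r_+\neq r_-$. Then
$c'=(\sigma_+-\sigma_-)QF$, and $w$ is a real multiple of $F$. So
Lemma~\ref{id}(h) gives $w=0$, and similarly $w'=0$. With $W=h_+h_-$ this reads
\[
\dd P=\lambda\,\dd\f,\quad \dd Q=\mu\,\dd\f,\quad W\lambda=W'P,\quad W\mu=W'Q .
\]
Hence $P/W$ and $Q/W$ are locally constant where $W\ne0$. As $\dd\f$ vanishes on
no open set, $W$ vanishes at every critical point. Each of $h_\pm$ has at most
one zero, so their zeros are the two extreme values of $\f$. After adding a
constant to $\f$ we may assume \eqref{W}. Near the extrema $P/W$ extends smoothly
as $\lambda/W'$, so it is constant on $M$, and likewise $Q/W$. The universal
cover of $M$ is therefore $M(p,q,\f_0)$. A subgroup of $\mathsf G$ acts freely,
properly and cocompactly on this manifold exactly when it does so on a singular
orbit.
\end{proof}

All three signs occur in \eqref{sign}: take $p\neq q$ and let $\f_0$ vary. So the
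base of the quotient can have any genus.

\section{The case of a non-degenerate pencil}\label{generic}

We now assume that $r_+$ or $r_-$ is not constant, and let
$M^\circ=\{cc'\neq0\}$.

\begin{Lemma}\label{null}
The set $M\setminus M^\circ$ has three-dimensional Hausdorff measure zero. Hence
$M^\circ$ is connected and dense. If a vector bundle over $M$ has a linear
connection, its parallel sections over $M^\circ$ extend to $M$.
\end{Lemma}

\begin{proof}
By symmetry it suffices to consider $c$. Fix a point, and compute in the fraction
field of the ring of formal power series at this point. By Lemma~\ref{holo}, $F$
and $G$ are non-zero in this field.

Suppose that $c=0$ formally. Then $r_+=\bar r_-$ by \eqref{st} and \eqref{sigma}.
Now $\p,\delta$ annihilate $r_+$, and $\bp,\delta$ annihilate $\bar r_-$. From
$[\p,\bp]=\bar G\delta-G\bd$ we get $\bd r_+=0$ as well. So $r_\pm$ are both
constant, a contradiction. Thus $c$ vanishes to finite order everywhere, and its
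zero set is covered by countably many smooth hypersurfaces.

If the zero set had positive measure, it would have a density point in one of
these hypersurfaces, say $\{z=0\}$ with $z$ real and $\dd z\ne0$. At this point
the Taylor series of $c$ is divisible by $z$. Write $c=z^jc_0$ with $c_0$ not
divisible by $z$. By Lemma~\ref{id}(f), $z$ divides $\delta z$ and
$\bar F\p z+F\bp z$. It then divides $\bd z$ and
$[\delta,\bd]z=\bar F\p z-F\bp z$, hence also $\bar F\p z$. Since $\dd z\neq0$,
the series $\p z$ is a unit, so $z$ divides $F$. But then $\p F=0$ forces $z$ to
divide $\p z$, which is impossible.

In a coordinate ball, almost every segment issuing from a given point of
$M^\circ$ therefore lies in $M^\circ$. This gives connectedness. It also shows
that a parallel section agrees on a dense set with its radial parallel extension
from that point, which is smooth.
\end{proof}

\begin{Lemma}\label{analytic}
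The structure is analytic on $M^\circ$, and $\varpi\varpi'\neq0$ on a dense open
set. On this set $\delta$ and $\p$ act on $K,L$ through
\begin{equation}\label{dK}
\tfrac13\dd(K-P)=\lambda\,\dd\f+\rho w,\qquad
\tfrac13\dd(L-Q)=\mu\,\dd\f+\rho'w',
\end{equation}
for some real functions $\rho,\rho'$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{id}(g) to $u=(K-P)/3$ and $u'=\lambda$, so that
$z=(\p K-4\lambda F)/3$. We obtain the first of the following equations. The
second is its $\delta$-derivative, computed with (e) and (g):
\begin{equation}\label{z}
\begin{aligned}
\bar Fz-F\bar z&=\X'\lambda,\\
\bar Tz-S\bar z&=\mu\,\delta\lambda+Q(4\lambda G+3w')-G\,\delta\bd\lambda-G\varpi'.
\end{aligned}
\end{equation}

Let $v=(\f,F,G,\lambda,\mu,K,L,S,T,\delta\lambda,\p\mu,\bd\delta\lambda)$. All
first derivatives of $v$ are polynomials in $v,\p K,\delta L$ and their
conjugates. For all entries but the last, this follows from Lemma~\ref{id} and
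from $\bd\bp S=\bp\bd S$, which expresses $\bp\p\mu$ through $\bd\delta\lambda$.
The $H$-derivatives of $\bd\delta\lambda$ are found by applying $\bd$ to (d) and
to its analogue for $\bp$, and commuting. Its $V$-derivatives are found in the
same way from $\bp\p\mu$. By \eqref{z}, $cz$ is a polynomial in $v$ and $\bar v$.
So on $M^\circ$ the function $\p K$ is rational in these variables, and by
symmetry so is $\delta L$. Thus $v$ satisfies an analytic closed system there.

Suppose that $\varpi=0$ on an open subset of $M^\circ$. There $\re(s-t)\neq0$ by
\eqref{st}, so Lemma~\ref{id}(h) gives $w=0$. Then $\dd Q=\mu\,\dd\f$, so $\p\mu$
is a real multiple of $F$. From $0=\p w=2ST+2QF^2-F\p\mu$ we see that $st$ is
real. As $s+t$ is real and $\re(s-t)\ne0$, both $s$ and $t$ are real. This makes
$r_\pm$ constant, a contradiction. The same argument applies to $\varpi'$.

Finally, multiply the second equation of \eqref{z} by $\bar G$ and subtract the
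conjugate. Using $[\delta,\bd]\lambda=\varpi'$ we get
\[
\bar wz-w\bar z+\mu\X'\lambda=\mu\X'\lambda+3Q\varpi'-Q\varpi'-2Q\varpi' .
\]
Hence $z$ is a real multiple of $w$, which is the first equation of \eqref{dK}.
The second is its mirror image.
\end{proof}

\begin{Proposition}\label{dich}
Either some open subset of $M^\circ$ carries a non-zero infinitesimal
automorphism, or we have on all of $M$
\begin{equation}\label{flat}
\lambda=\mu,\qquad K+2P=L+2Q .
\end{equation}
\end{Proposition}

\begin{proof}
We work on a small open subset of $M^\circ$ where $\varpi\varpi'\ne0$, shrinking
it when necessary. There $\dd\f,w,w'$ are linearly independent. Call a function
\emph{basic} if it is a function of $\f,P,Q$. By \eqref{dK}, $K$ and $L$ are
basic.

\smallskip
\emph{Step 1.} With $z=\rho w$, the first equation of \eqref{z} reads
$\X'\lambda=\rho\X'\mu$. So $\delta\lambda-\rho\,\delta\mu=jG$ with $j$ real.
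Applying Lemma~\ref{id}(g) to $z$ and to $w$ gives
\[
G(\p\lambda-\rho\,\p\mu-jF)=(\delta\rho)\,w,\qquad
\bar G(\p\lambda-\rho\,\p\mu-jF)=(\bd\rho)\,w .
\]
Hence $k=\delta\rho/G$ is real and
\begin{equation}\label{theta}
\dd\lambda-\rho\,\dd\mu=j\,\dd\f+kw,\qquad (\dd\rho-k\,\dd\f)\wedge w=0 ,
\end{equation}
the second equation being the exterior derivative of \eqref{dK}. By symmetry,
$\dd\mu-\rho'\dd\lambda=j'\dd\f+k'w'$ and $(\dd\rho'-k'\dd\f)\wedge w'=0$.

If $\rho\rho'\ne1$, it follows that $\lambda$ and $\mu$ are basic. If
$\rho\rho'\equiv1$, comparison of the two sets of equations gives $k=k'=0$ and
then $\dd\rho=0$. In this case $\lambda-\rho\mu=\psi(\f)$ for some function
$\psi$.

\smallskip
\emph{Step 2.} Suppose that $\rho\rho'\equiv1$, and put $\chi=\mu-\rho\lambda$.
Apply $\p\delta$ to $\lambda-\rho\mu=\psi(\f)$. By Lemma~\ref{id}(d) and its
mirror image,
\[
Fw'-G\p\mu-\rho Gw+\rho F\delta\lambda+(K-\rho L+\chi-\psi')S\in\R\,FG .
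\]
By Lemma~\ref{id}(c), $\rho\,\p\mu-c'\in\R F$ and $\delta\lambda-\rho c\in\R G$.
Multiply by $\rho\bar F\bar G$ and take imaginary parts, using \eqref{st}. With
the basic functions $I=\rho P-Q$ and $\Phi=(1+\rho^2)I+\rho(K-\rho L-\psi')$, we
obtain the first of the equations
\[
(\Phi+\rho\chi)\im s+(\rho^2-1)I\im t=0,\qquad
(\Phi-\rho\chi)\im t+(\rho^2-1)I\im s=0 .
\]
The second follows by the swap. As $\im s$ and $\im t$ do not both vanish,
$\rho^2\chi^2=\Phi^2-(\rho^2-1)^2I^2$. So $\chi$ is basic, and if $\rho^2\ne1$
then $\lambda$ and $\mu$ are basic.

If $\rho^2=1$ and $\im s\,\im t\neq0$, then $\chi=\Phi=0$. This means that
$\lambda=\rho\mu$ and $K+2P=\rho(L+2Q)$, and these identities extend to $M$ by
Lemmas~\ref{null} and \ref{analytic}. The value $\rho=-1$ is excluded by the
maximum principle, because $\lambda+\mu$ is the trace of $D\dd\f$. So
\eqref{flat} holds.

\smallskip
\emph{Step 3.} Suppose that $\im s\,\im t\ne0$ and that $\lambda,\mu$ are basic.
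By Lemma~\ref{id}(c), $c'=\ell w+(\text{basic})F$ and
$c=\ell'w'+(\text{basic})G$ with real basic coefficients. Insert this in
\eqref{st}. The imaginary parts give $\ell=1/\ell'=\im(s-t)/\im(s+t)$, so
$\ell\ne\ell'$. The real parts then show that $\re s$ and $\re t$ are basic. It
follows that $\re(\bar F\p u)$ and $\re(\bar G\delta u)$ are basic whenever $u$
is. For the basic function $u=2\re(s+t)=\bar F\p Q+F\bp Q$ we compute
\[
\re(\bar G\delta u)=|\p Q|^2+2Q\re(\bar F\p\mu)+\mu\re(s+t).
\]
So $|s+t|^2=P|\p Q|^2$ is basic, and hence so are $s$ and $t$. The adapted
coframe and the three functions $\f,P,Q$ therefore satisfy a closed system.
Cartan's theorem gives an infinitesimal automorphism.

\smallskip
\emph{Step 4.} Up to the swap, it remains to treat the case $\im t\equiv0$. Write
$h=h_-$ and $\sigma=\sigma_-$, so that $T=\sigma F\bar G$ and $\varpi=\varpi'$.
Lemma~\ref{id}(b),(c) gives
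\[
\begin{aligned}
\p\lambda&=w+(\mu-2\sigma Q+K)F,& \delta\lambda&=\sigma w'+2(\sigma'P+\sigma\lambda)G,\\
\p\mu&=\sigma w+2(\sigma'Q+\sigma\mu)F,& \delta\mu&=w'+(\lambda-2\sigma P+L)G .
\end{aligned}
\]
In particular $\rho=\rho'=\sigma$. If $\sigma^2\ne1$, then $\lambda,\mu$ are
basic by Step~1. If $\sigma\equiv\pm1$, the first column gives
$\psi'=K-2\sigma Q-\mu$, so they are again basic. Hence
$\dd\lambda\equiv w+\sigma w'$ and $\dd\mu\equiv\sigma w+w'$ modulo $\dd\f$. From
$\dd w=-\dd\mu\wedge\dd\f$ and $\dd w'=-\dd\lambda\wedge\dd\f$ we get
\[
\dd(w\mp w')=(\sigma\mp1)\,\dd\f\wedge(w\mp w').
\]
Define $\xi$ by $\iota_\xi\alpha=w/h$ and $\iota_\xi\beta=-w'/h$. The forms
$\iota_\xi\omega_\pm=e^{\pm\f}(w\mp w')/h$ are then closed. Also $\xi\f=0$
because $\varpi=\varpi'$, and so $\xi P=\xi Q=0$. Thus $\xi$ preserves $\alpha$,
$\beta$ and the adapted forms $e^1,e^3$, and $\mathcal L_\xi e^2=\kappa e^1$ for
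some function $\kappa$. Applying $\mathcal L_\xi$ to $\dd e^1=\gamma\wedge e^2$
gives $\kappa\gamma|_V=0$. Since $c\neq0$, \eqref{adapted} shows that $\kappa=0$.
Likewise $\mathcal L_\xi e^4=0$, and $\xi$ is an infinitesimal automorphism.
\end{proof}

\section{Structures with a Killing vector field}\label{killing}

\subsection{The local form}

Let $\xi$ be an infinitesimal automorphism, with local moment maps defined by
$\dd x=\iota_\xi\omega_+$ and $\dd y=\iota_\xi\omega_-$. Put
\[
A=|\xi^H|^2,\quad B=|\xi^V|^2,\quad \nu=\dd\f(\xi^H)=-\dd\f(\xi^V),\quad
\e=\dd\f(J\xi^H),\quad \e'=\dd\f(J\xi^V).
\]
Then $\nu^2=AP-\e^2=BQ-\e'^2$. Where $\nu\ne0$, the functions $x,y,\f$ are
coordinates on the local space of orbits. The forms $\alpha_\xi=\iota_\xi\alpha$
and $\beta_\xi=\iota_\xi\beta$ are dual to
\[
E_1=e^\f\p_x+e^{-\f}\p_y,\qquad E_2=e^\f\p_x-e^{-\f}\p_y .
\]
The fields $\xi^H$, $J\xi^H$, $J\xi^V$ project to $\nu\p_\f$,
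$U_1=AE_1+\e\p_\f$ and $U_2=BE_2+\e'\p_\f$. For a function $U(x,y)$ we write
$U^\sharp=U_xU_y-UU_{xy}$.

\begin{Lemma}\label{biq}
Where $\nu\neq0$, $A$ and $B$ are polynomials in $x,y$, of degree at most two in
each variable. They satisfy
\begin{equation}\label{disc}
\begin{aligned}
\Delta_1(y)&:=2AA_{xx}-A_x^2=2BB_{xx}-B_x^2,\\
\Delta_2(x)&:=2AA_{yy}-A_y^2=2BB_{yy}-B_y^2,
\end{aligned}
\end{equation}
and $C:=\frac12A^\sharp+\kappa A=-\frac12B^\sharp+\kappa'B$ for some constants
$\kappa,\kappa'$. Moreover
\begin{equation}\label{form}
\begin{gathered}
a=-\tfrac12E_1A,\quad \e=\tfrac12E_2A,\quad \lambda=E_1E_2A,\quad K=E_1^2A+2P,\\
b=-\tfrac12E_2B,\quad \e'=\tfrac12E_1B,\quad \mu=E_1E_2B,\quad L=E_2^2B+2Q,\\
P=\tfrac12(e^{2\f}A_{xx}+e^{-2\f}A_{yy}-A_{xy})+\kappa,\\
Q=\tfrac12(e^{2\f}B_{xx}+e^{-2\f}B_{yy}+B_{xy})+\kappa',\\
\nu^2=Z:=\tfrac14\big(e^{2\f}\Delta_1(y)+e^{-2\f}\Delta_2(x)\big)+C(x,y).
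\end{gathered}
\end{equation}
The structure is locally determined by $A$, $B$ and $\nu$.

Conversely, let $A,B$ be such polynomials satisfying \eqref{disc}, and suppose
that $N_\pm=A\pm B$ satisfy
\begin{equation}\label{cof}
N_+^\sharp=-2(\kappa+\kappa')N_-,\qquad N_-^\sharp=2(\kappa'-\kappa)N_+ .
\end{equation}
Then they arise from an ambik\"ahler structure near each point where $A,B,Z>0$,
for either sign of $\nu$.
\end{Lemma}

\begin{proof}
By \eqref{kil}, $\dd A=-2a\alpha_\xi+2\e\beta_\xi$ and
$\dd B=2\e'\alpha_\xi-2b\beta_\xi$. So $A,B$ depend only on $x,y$, and
$a,b,\e,\e'$ are as stated. Also $U_1\e=\frac12\lambda A-a\e$, which gives
$\lambda=2E_1\e$.

On $H$ we have $\dd P=\lambda\,\dd\f$, that is, $P_\f=\lambda$ and $E_1P=0$. The
first equation gives $P=\frac12(e^{2\f}A_{xx}+e^{-2\f}A_{yy})+P_0(x,y)$. Sorted
by powers of $e^\f$, the second says that $A_{xxx}=A_{yyy}=0$ and that
$P_0+\frac12A_{xy}$ is constant. The formula for $K$ follows from
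$\dd a=-\iota_\xi\dd\gamma$, and the formulas involving $B$ follow by symmetry.
Expanding $AP-\e^2=BQ-\e'^2$ in powers of $e^\f$ yields \eqref{disc} and the
formulas for $C$ and $Z$.

By \eqref{kil} and the formula for the torsion,
\begin{equation}\label{br}
[\xi^H,J\xi^H]=-AJf^V,\quad [\xi^H,J\xi^V]=BJf^H,\quad
[J\xi^H,J\xi^V]=Af^V-Bf^H .
\end{equation}
Here $Af^H=\nu\xi^H+\e J\xi^H$ and $Bf^V=-\nu\xi^V+\e'J\xi^V$. As $\xi$ commutes
with all these fields, the structure is locally determined.

For the converse, define all the quantities by \eqref{form}. Equations
\eqref{cof} are equivalent to the equality of the two expressions for $C$
together with
\begin{equation}\label{mixed}
A_xB_y+A_yB_x-AB_{xy}-BA_{xy}=2\kappa B-2\kappa'A .
\end{equation}
From $Z=AP-\e^2=BQ-\e'^2$ we get $U_1\nu=-a\nu$, $U_2\nu=-b\nu$ and
$Z_\f=\lambda A+2a\e$. Hence
\[
\begin{gathered}
{}[\nu\p_\f,U_1]=A\nu E_2,\qquad [\nu\p_\f,U_2]=B\nu E_1,\\
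[U_1,U_2]=A\e'E_2-B\e E_1+(U_1\e'-U_2\e)\p_\f .
\end{gathered}
\]
By \eqref{mixed}, $U_1\e'-U_2\e=AQ-BP$. These are exactly the projections of
\eqref{br}. Next, the form
\[
\Theta=\frac{\e}{A\nu}\,\dd\f\wedge\beta_\xi
+\frac{\nu^2-\e^2}{A^2\nu}\,\alpha_\xi\wedge\beta_\xi
\]
is closed, because
\[
2A^2\nu^3\,\dd\Theta=\big(Z(Z_\f-\lambda A)+\e\,U_1Z\big)\,
\alpha_\xi\wedge\beta_\xi\wedge\dd\f=0 .
\]
On the product with a line generated by $\xi$, take an invariant $1$-form
$\theta$ with $\theta(\xi)=1$ and $\dd\theta=\Theta$. Let $\xi^H$ be the lift of
$\nu\p_\f$ with $\theta(\xi^H)=1$, and put $\xi^V=\xi-\xi^H$. Let $J\xi^H$ and
$J\xi^V$ be the lifts of $U_1$ and $U_2$ to $\ker\theta$. Declare these four
fields orthogonal, with $|\xi^H|^2=|J\xi^H|^2=A$ and $|\xi^V|^2=|J\xi^V|^2=B$.
The choice of $\Theta$ makes the $\theta$-components of \eqref{br} hold as well.
Now \eqref{br} gives
\[
[\xi^H-iJ\xi^H,\ \xi^V\mp iJ\xi^V]=\pm B(f^H-iJf^H)\mp A(f^V\mp iJf^V),
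\]
so $J_\pm$ are integrable. Evaluating $\dd\alpha$ and $\dd\beta$ on the frame
gives \eqref{dab}.
\end{proof}

\subsection{The compact examples}

For real parameters $y_0,\f_1,\tau$ put $x_0=\sqrt{1+y_0^2}$ and
$R=1+\tau(xy-x_0y_0)^2$. Define $A$ and $B$ by
\begin{equation}\label{N}
\begin{aligned}
A+B&=e^{-\f_1}\big[x_0(R-x^2-y^2)+2y_0\,xy\big],\\
A-B&=e^{\f_1}\big[y_0(R+x^2+y^2)-2x_0\,xy\big].
\end{aligned}
\end{equation}
We also set
\[
m_\pm=x_0e^{-\f_1}\pm y_0e^{\f_1},\qquad
\Lambda=\cosh2\f_1-\tfrac12\tau m_+m_-,\qquad R_0=1+\tau x_0^2y_0^2 .
\]
For $U=u_0+u_1(x^2+y^2)+u_2x^2y^2+2u_3xy$ one has
\[
\begin{aligned}
U^\sharp&=2u_3\big(u_1(x^2+y^2)-u_0-u_2x^2y^2\big)+4(u_1^2-u_0u_2)xy,\\
2UU_{xx}-U_x^2&=4\big[(u_1+u_2y^2)(u_0+u_1y^2)-u_3^2y^2\big].
\end{aligned}
\]
Substitution shows that \eqref{cof} holds with
$\kappa+\kappa'=x_0(1-\tau x_0^2)e^{-3\f_1}$ and
$\kappa'-\kappa=y_0(1+\tau y_0^2)e^{3\f_1}$. It also shows that \eqref{disc}
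holds with $\Delta_1=\Delta_2=\Delta$, where
\begin{equation}\label{Delta}
-\Delta(y)=e^{-2\f_1}(x_0^2-y^2)^2+2\Lambda(x_0^2-y^2)(y^2-y_0^2)
+e^{2\f_1}(y^2-y_0^2)^2 .
\end{equation}
At the origin, $2A=m_+R_0$, $2B=m_-R_0$, $2C=m_+m_-\Lambda R_0$ and
$\Delta=-m_+m_-R_0$. Furthermore
\begin{equation}\label{AB}
C^2-\tfrac14\Delta(x)\Delta(y)=m_+m_-(\Lambda^2-1)AB .
\end{equation}
Indeed, modulo $A$ we have $2C\equiv A_xA_y$, $\Delta(y)\equiv-A_x^2$ and
$\Delta(x)\equiv-A_y^2$. So the left side is divisible by $A$, and likewise by
$B$. It has bidegree at most $(4,4)$, so for generic parameters it is a constant
multiple of $AB$. The constant is read off at the origin, and \eqref{AB} holds
for all parameters by continuity.

We call $(y_0,\f_1,\tau)$ \emph{admissible} if
\begin{equation}\label{adm}
m_\pm>0,\qquad \Lambda>1,\qquad \Delta<0\ \text{ on }[-x_0,x_0].
\end{equation}
This is an open condition. It holds, for instance, if $y_0=0$ and $\Lambda>1$.

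\begin{Proposition}\label{exist}
For each admissible triple there is a compact analytic ambik\"ahler surface
$M_{y_0,\f_1,\tau}$ with a circle action described by \eqref{N} and
Lemma~\ref{biq}. It is a Hirzebruch surface.
\end{Proposition}

\begin{proof}
\emph{The orbit space.} Call $\pm(x_0,y_0)$ and $\pm(y_0,x_0)$ the \emph{nodes}.
They are the only common zeros of $A$ and $B$ in the square $[-x_0,x_0]^2$. This
is clear if $y_0=0$. Otherwise a common zero is $\sqrt R$ times a node, with
$R=1$ or $R=1+1/(\tau x_0^2y_0^2)$. Since $\Delta(0)<0$ gives $R_0>0$, the second
value is either negative or greater than $1$.

By \eqref{disc} and \eqref{adm}, the curves $A=0$ and $B=0$ are smooth in the
square, with no horizontal or vertical tangent. The branch of $A=0$ through
$(x_0,y_0)$ is decreasing. It therefore reaches the diagonal inside the square,
and by symmetry it continues to $(y_0,x_0)$. The branch of $B=0$ through
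$(x_0,y_0)$ is increasing, and continues in the same way to $(-y_0,-x_0)$. These
two arcs and their opposites meet only at the nodes. For instance, if the two
$A$-arcs met, one decreasing arc would contain both $(x_0,y_0)$ and
$(-y_0,-x_0)$. So the four arcs bound a closed disc $\mathcal D$. Any other
branch of $AB=0$ meeting $\mathcal D$ would be monotone and would have to cross
$\partial\mathcal D$, which is impossible. Thus $A,B>0$ inside $\mathcal D$, as
one sees near $(x_0,y_0)$. By \eqref{AB}, $C$ has no zero on $\mathcal D$, and
$2C=1$ at the nodes.

For fixed $(x,y)\in\mathcal D$, the function $Z$ tends to $-\infty$ as
$\f\to\pm\infty$. It has a single critical point, with critical value
$C-\frac12\sqrt{\Delta(x)\Delta(y)}$. By \eqref{AB} this value is positive inside
$\mathcal D$ and zero on its boundary. Hence
\[
\mathcal Y=\{(x,y,\f,\nu):\ (x,y)\in\mathcal D,\ \nu^2=Z\}
\]
is fibred over $\mathcal D$ in circles which collapse along the boundary. So
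$\mathcal Y$ is homeomorphic to $S^3$.

\smallskip
\emph{Local models.} Lemma~\ref{biq} gives solutions over the dense part
$\nu\neq0$ of $\mathcal Y$. By \eqref{kil}, \eqref{form} and Lemma~\ref{id}, the
functions $v=(x,y,\f,\xi,F,G,S,T)$ on their coframe bundles satisfy an analytic
closed system. These functions are bounded. For $S$ and $T$ this follows from
\[
\bd\delta P=|S|^2+|T|^2+2\re(\bar F\p\mu)-2PQ,
\]
since the chain rule computes $\bd\delta P$ and $\p\mu$ from \eqref{form} without
involving $S$ or $T$. By Lemma~\ref{limit} there is thus a germ of solution over
every point of $\mathcal Y$.

Away from the nodes, the map $(x,y,\f,\nu)$ from such a germ to $\mathcal Y$ is a
submersion whose fibres are the orbits of $\xi$. Where $AB>0$ this is clear,
since $\nu$ and $Z_\f$ have no common zero there. Where $A=0<B$, we have
$E_1Z=PE_1A$ and $a\ne0$. Differentiating the critical value above gives
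$P=m_+m_-(\Lambda^2-1)B/2C>0$. Since $(Jf^H)\nu=-aP$, the projections of $f^H$,
$Jf^H$ and $J\xi^V$ are independent. The case $B=0<A$ is symmetric.

Over a node, $\xi$ vanishes and $a,b=\pm1$. So the germ is a ball on which $\xi$
generates a circle action of period $2\pi$, free away from the centre. One of
$x,y$ has a strict extremum at the centre. For a small neighbourhood bounded by a
level of this function, the map from the punctured quotient to the corresponding
punctured neighbourhood in $\mathcal Y$ is a proper local homeomorphism. The
target is simply connected, so this map is a homeomorphism.

\smallskip
\emph{Gluing.} Choose a good cover of $\mathcal Y$ by small open sets, with each
node in only one of them. Over the sets not containing a node, extend the germs
by $\xi$-invariance to circle bundles with period $2\pi$. On an overlap, the
values of $v$ in the two models agree modulo $T^2$ where $\nu\ne0$, hence
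everywhere. So the two models are isomorphic there, and the isomorphism is unique
up to a constant rotation. The obstruction to gluing lies in
$H^2(S^3;\R/2\pi\mathbb Z)=0$. We obtain a compact ambik\"ahler surface.

The moment map $x$ is a Morse function with four critical points, all of even
index. So the surface is simply connected with $b_2=2$. It has a non-zero
anticanonical section by Lemma~\ref{holo}, and is therefore a Hirzebruch surface.
\end{proof}

\subsection{The converse}

\begin{Proposition}\label{conv}
In the first alternative of Proposition~\ref{dich}, $M$ is one of the surfaces
$M_{y_0,\f_1,\tau}$.
\end{Proposition}

\begin{proof}
\emph{The field $\xi$ is globally defined on a finite cover.} The automorphism
$\xi$ continues along all paths in $M^\circ$. It is locally unique up to scale,
since it annihilates the generically independent functions $\f,P,Q$. If $\nu$
vanished on an open set, $\xi^H$ would be proportional to $Jf^H$ there, and
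$\xi Q=0$ would give $\xi^H=0$. Likewise $\xi^V=0$. So $\nu\neq0$ on a dense set,
and the formulas of Lemma~\ref{biq} hold on the universal cover of $M^\circ$.

A deck transformation multiplies $\xi$ by some $k\ne0$. It acts on $(x,y)$ by a
homothety or translation of ratio $k$, and multiplies $A$ by $k^2$. If this
affine map has infinite order, then $A$ is a quadratic form centred at some
point, or a polynomial in one linear form. In either case $A$ has total degree at
most two. Then $\lambda$ is a function of $\f$, and $\varpi'=\X\lambda=0$, a
contradiction. So, for a suitable origin, the parallel section $(\xi,a,b,x,y)$ of
$\mathcal K\oplus\R^2$ is well defined up to sign on $M^\circ$. Its tensor square
extends to $M$ by Lemma~\ref{null}. Hence $\xi,x,y$ are defined on a connected
cover $\hat M$ of degree at most two. By continuity \eqref{form} holds on
$\hat M$, which is therefore analytic.

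\smallskip
\emph{The zeros of $\xi$.} At a zero we have $\e=\e'=0$, so
\begin{equation}\label{grad}
\dd A=-a(e^{-\f}\dd x+e^{\f}\dd y),\qquad
\dd B=-b(e^{-\f}\dd x-e^{\f}\dd y),
\end{equation}
where $A,B$ are viewed as polynomials. By \eqref{disc}, $a^2=b^2$, and this
number is non-zero because $\xi\not\equiv0$. Thus the zeros are isolated and the
flow of $\xi$ has period $2\pi/|a|$. We may scale $\xi$ so that $a,b=\pm1$ at all
zeros. Both $x$ and $y$ are Morse functions with even indices, so each has
exactly one local maximum and one local minimum. The zeros with $ab=1$ are the
extrema of $x$, and those with $ab=-1$ are the extrema of $y$. So there are four
zeros. As in Proposition~\ref{exist}, $\hat M$ is a Hirzebruch surface. Its
holomorphic Euler characteristic is $1$, hence $\hat M=M$.

Since $\omega_+\wedge\omega_-=0$, the localization formula \cite{AB} gives
\[
\sum\frac x{ab}=\sum\frac y{ab}=\sum\frac{xy}{ab}=0,
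\]
the sums running over the zeros. After a translation of $(x,y)$, the zeros are
therefore mapped to points $\pm n_1,\pm n_2$ with $n_i=(x_i,y_i)$. Here $n_1$
corresponds to the maximum of $x$, where $a=b=1$, and $n_2$ to the maximum of
$y$, where $a=-b=1$. We have $|x_2|<x_1$, $|y_1|<y_2$ and $x_1y_1=x_2y_2=:d$.

\smallskip
\emph{The normal form.} The odd parts of $A$ and $B$ vanish at $n_1$ and $n_2$,
so each is the product of $xy-d$ and a linear form. Their differentials at $n_i$
are thus both proportional to $y_i\dd x+x_i\dd y$. By \eqref{grad}, this is
possible only if $\f$ takes the same value at the two zeros over $\pm n_i$, and
then these differentials vanish. The linear forms therefore vanish at $n_1$ and
$n_2$, so $A$ and $B$ are even.

Adding a constant to $\f$, we may call its values over $\pm n_1$ and $\pm n_2$
respectively $\f_1$ and $-\f_1$. An even polynomial of our bidegree has the form
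\[
U=u_0+u_1x^2+u_2y^2+u_3(xy-d)+u_4(xy-d)^2 .
\]
If it vanishes at $n_1$ and $n_2$, then $xU_x+yU_y=2(u_3d-u_0)$ at both points.
For $U=A+B$ and \eqref{grad} this gives $x_1=y_2=:x_0$, and hence
$x_2=y_1=:y_0$. Rescale $g$ so that $x_0^2-y_0^2=1$. The $1$-jets of $U$ at $n_1$
and $n_2$ determine $u_0,\dots,u_3$. So $A\pm B$ agree with \eqref{N} for
$\tau=0$, up to multiples of $(xy-d)^2$. The coefficient of $y^4$ in \eqref{disc}
says that these multiples are in the ratio $x_0e^{-\f_1}:y_0e^{\f_1}$. This is
\eqref{N} for some $\tau$.

\smallskip
\emph{Admissibility.} Follow the flow of $\xi^H$ from a point where $\nu\ne0$.
Along it $x,y$ are constant, and $\f$ is bounded with $\dot\f^2=Z$. So
$e^{2\f}Z$, a polynomial of degree at most two in $e^{2\f}$, has two positive
roots and is positive between them. Therefore $\Delta(x)<0$, $\Delta(y)<0$ and
$4C^2>\Delta(x)\Delta(y)$. By \eqref{AB}, $m_+m_-(\Lambda^2-1)>0$, and by density
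$\Delta\le0$ on $[-x_0,x_0]$.

At a point with $y=0$ we have $|\xi|^2=x_0e^{-\f_1}(R_0-x^2)$. If $y_0\neq0$ this
is positive, and if $y_0=0$ then $R_0=1$. So $R_0>0$. Now $\Delta(0)\le0$ gives
$m_+m_->0$, whence $m_\pm>0$ and $\Lambda^2>1$. By \eqref{Delta}, $\Lambda<-1$
would make $\Delta$ positive somewhere in $(|y_0|,x_0)$. So $\Lambda>1$. As a
polynomial in $y^2$, $\Delta$ then has only simple roots, and it does not vanish
at $y=0$ or $y=x_0$. Hence $\Delta<0$ on $[-x_0,x_0]$.

Near the maximum of $x$, the manifold $M$ has points with $\nu\ne0$ which lie
over $\mathcal D$. By Lemma~\ref{biq} it is locally isomorphic there to
$M_{y_0,\f_1,\tau}$. Both manifolds are compact, simply connected and analytic,
so they are isomorphic.
\end{proof}

\section{The Grassmannian}\label{grass}

Let $q,q'$ be inner products on $\R^4$, and let $g$ be the metric on
$\mathrm{Gr}$ described in the introduction. Let $J_+$ be composition with the
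$q$-rotation of $\Pi$, and $J_-$ composition with the $q'$-rotation of
$\R^4/\Pi$. Let $e^\f$ be the ratio of the area forms of $q$ and $q'$ on $\Pi$.

\begin{Proposition}\label{gr}
The structures $(e^{\pm\f}g,J_\pm)$ on $\mathrm{Gr}$ are K\"ahler. If the
eigenvalues of $q$ relative to $q'$ are distinct, neither metric has a non-zero
Killing vector field.
\end{Proposition}

\begin{proof}
The structure $J_+$ is that of the complex quadric $\{q=0\}$, so it is
integrable. Up to a common sign, the fundamental form of $(e^\f g,J_+)$ is
\[
(X,Y)\longmapsto q'(Xe_1,Ye_2)-q'(Xe_2,Ye_1),
\]
where $e_1,e_2$ is an oriented $q'$-orthonormal basis of $\Pi$. Indeed, passing
from a $q$-orthonormal basis to this one multiplies the expression by $e^\f$.
This is the K\"ahler form of the symmetric metric defined by $q'$, so it is
closed. Passing to the annihilator of $\Pi$ in the dual space exchanges the roles
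of $J_+$ and $J_-$, and replaces $\f$ by $-\f$ up to a constant. This proves the
first claim.

In a suitable basis, $q=1\oplus\sa$ and $q'=\sB^{-1}\oplus1$, with
$\sa=\mathrm{diag}(a_1,a_2)$ and $\sB=\mathrm{diag}(b_1,b_2)$. The relative
eigenvalues are $b_1,b_2,a_1,a_2$. Write $\Pi$ as the graph of a $2\times2$
matrix $X$. Up to adding a constant to $\f$,
\begin{equation}\label{chart}
\begin{aligned}
g&=\operatorname{tr}\big((1+X^t\sa X)^{-1}\dd X^t\,(1+X\sB X^t)^{-1}\dd X\big),\\
e^{2\f}&=\det(1+X^t\sa X)/\det(1+X\sB X^t).
\end{aligned}
\end{equation}
So $X=0$ is a critical point of $\f$, and the Hessian there has eigenvalues
$a_j-b_i$. Splitting matrices into complex linear and antilinear parts gives, at
$X=0$,
\begin{equation}\label{data}
\lambda=\mu=a_1+a_2-b_1-b_2,\qquad |S|=|b_1-b_2|,\qquad |T|=|a_1-a_2| .
\end{equation}
If the four eigenvalues are distinct, an infinitesimal automorphism must vanish
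at this non-degenerate critical point. It must also preserve $S\ne0$ and $T\neq0$
there, which have weights $(1,1)$ and $(1,-1)$. So it is zero. Finally, conformal
vector fields on a compact K\"ahler surface are Killing and holomorphic
\cite{Li,Ta}. A Killing field of either metric is therefore an infinitesimal
automorphism.
\end{proof}

\begin{Proposition}\label{grconv}
In the second alternative of Proposition~\ref{dich}, $M$ is isomorphic to some
$\mathrm{Gr}(q,q')$.
\end{Proposition}

\begin{proof}
By \eqref{flat} and Lemma~\ref{id}(c),(e), the derivatives of $\lambda$ and $K$
in all directions are polynomials in $v=(\f,F,G,\lambda,S,T,K)$ and $\bar v$. So
$v$ satisfies an analytic closed system, which does not depend on $M$.

For generic $q,q'$, the manifold $\mathrm{Gr}(q,q')$ satisfies this system.
Indeed, it has no infinitesimal automorphism, whereas all the other cases
examined so far produce one on the universal cover. By analytic continuation in
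$(\sa,\sB,X)$, formula \eqref{chart} defines an ambik\"ahler solution of the same
system for \emph{all} real diagonal $\sa,\sB$, on the set where $1+X^t\sa X$ and
$1+X\sB X^t$ are positive definite.

The value of $K$ at $X=0$ is linear in $(\sa,\sB)$, as it depends only on the
quadratic terms of \eqref{chart} and of $J_\pm$. It is non-zero for $\sa=\sB=1$,
which gives a product of round spheres. Adding the same constant to all $a_j,b_i$
thus changes $K$ without changing \eqref{data}. So the models realize all values
of $(\lambda,|S|,|T|,K)$ at a critical point. It follows that the germ of $M$ at
a maximum of $\f$, normalized to be $0$, is the germ of some model at $X=0$.

At a maximum, $a_j\le b_i$ for all $i,j$. Let $a$ be the smaller of the $a_j$ and
$b$ the larger of the $b_i$. Then $a<b$, since otherwise $\f$ would be constant.
Along a suitable coordinate axis of the model, with parameter $z$,
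\[
e^{2\f}=\frac{1+az^2}{1+bz^2}.
\]
The local isomorphism into $M$ continues along this axis as long as $1+az^2>0$,
so $\f$ is bounded there. This forces $a>0$. Hence $\sa$ and $\sB$ are positive,
and the model is part of some $\mathrm{Gr}(q,q')$. The local isomorphism extends
to a covering $\mathrm{Gr}(q,q')\to M$. It has degree one, because the
holomorphic Euler characteristic of the quadric is $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

If $FG\equiv0$, we are in case 1 by Lemma~\ref{calabi}. Otherwise the functions
$r_\pm$ are defined. If both are constant, Proposition~\ref{toric} gives case 2
when they are equal, and Proposition~\ref{cohom} gives case 3 when they differ.
If one of them is not constant, Proposition~\ref{dich} applies. Its two
alternatives lead to case 5 by Proposition~\ref{conv} and to case 4 by
Proposition~\ref{grconv}. The existence statements are Propositions~\ref{cohom},
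\ref{exist} and \ref{gr}. \qed

\subsection{Proof of Corollary~\ref{hol}}

On a cover of degree at most two, the metric is K\"ahler for some complex
structure $J_+$. By \cite[Theorem 5.1]{MMP} the Lee form of the lcK structure is
exact there. It is not zero, so Theorem~\ref{main} applies. \qed

\begin{Remark}\label{new}
In cases 1 and 2 either $FG\equiv0$ or $Jf^H$ and $Jf^V$ span an integrable
distribution, so $c=c'=0$. In case 3 we have $c\not\equiv0$ and $\varpi'=0$. The
quotients of positive genus are thus in no other family. A generic structure in
case 4 has no Killing field. In case 5, $Jf^H$ projects to $\nu E_1$, and
$E_1\lambda=2\tau m_+(e^\f y-e^{-\f}x)$. So $\varpi'\not\equiv0$ if $\tau\ne0$.
Moreover $\lambda\not\equiv\mu$ if $y_0\ne0$. Hence the structures with
$\tau y_0\neq0$ belong to none of the first four families.
\end{Remark}

\end{document}
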